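\documentclass[a4paper]{llncs}

\usepackage{amsmath,amssymb}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}

\newtheorem{observation}{Observation}
\newcommand{\twotwo}{\ensuremath{\mathbf{2{+}2}}}
\begin{document}

\title{A Short Proof that Simple-Triangle Graphs and Linear-Interval Orders are Recognizable in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Simple-triangle graphs, or PI graphs, are the intersection graphs of triangles with their apex on one line and their base on a parallel line. They are the incomparability graphs of linear-interval orders, i.e.~of intersections of a linear order with an interval order. Mertzios proved that both classes can be recognized in $O(n^{2}m)$ time, where $n$ is the number of vertices and $m$ is the number of non-edges (resp.~of comparable pairs). His proof and the two later proofs of Takaoka rest on long analyses of alternating cycles or of other forbidden configurations. We give a short proof that needs no such analysis. The algorithm solves one $2$SAT instance, reads the solution as a tournament, and runs quicksort on this tournament, always taking as pivot an element with the most successors in the partial order. A second sort produces the intervals. The running time is $O(n(n+m))$, including the construction of a representation.
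\end{abstract}

\section{Introduction}

Fix two parallel lines in the plane. A point on the upper line (the \emph{apex}) and an interval on the lower line (the \emph{base}) span a triangle. A graph is a \emph{simple-triangle graph}, or \emph{PI graph}, if its vertices can be assigned such triangles so that two vertices are adjacent exactly when their triangles meet. The triangles then form a \emph{PI representation} of the graph. Corneil and Kamula~\cite{CK87} introduced this class in 1987 as a common generalization of interval graphs and permutation graphs. The corresponding partial orders are the \emph{linear-interval orders} $P=L\cap Q$, where $L$ is a linear order (that of the apices) and $Q$ is an interval order (that of the bases).

The complexity of recognizing the two classes was settled by Mertzios~\cite{Mertzios15}. He gave an $O(n^{2}m)$-time algorithm, where $m$ counts the non-edges of the graph, resp.~the comparable pairs of the order. His proof passes through covers of a bipartite graph by two chain graphs, the theory of threshold covers, and a tractable subclass of $3$SAT. Takaoka~\cite{TakaokaCover} then reduced the covering problem directly to $2$SAT, followed by a repair step that is verified by a case analysis over five forbidden configurations.

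The simplest earlier proof that we know, and the closest to ours, is also due to Takaoka. In~\cite{Takaoka18} he showed that a partial order is a linear-interval order if and only if it has a linear extension that obeys the so-called \twotwo\ rule. In~\cite{Takaoka20} he found such an extension in time $O(n|E|)$ for a graph with edge set $E$. That algorithm uses $2$SAT to orient the edges that lie on chordless $4$-cycles, and then, for each vertex $v$ in turn, reverses the arcs opposite to $v$ in directed triangles. The other edges have to be left unoriented. The correctness proof relates directed cycles to alternating $6$-cycles, and then establishes by a series of case analyses that a reversal destroys the $6$-cycles through $v$, creates no new ones, and keeps all constraints satisfied.

\medskip
\noindent\textbf{Our contribution.}
We give a short proof of the theorem of Mertzios, with the running time $O(n(n+m))$. This is within $O(n^{2}m)$ except in the trivial case $m=0$. The \twotwo\ rule, its relaxation to $2$SAT, and the reversal of arcs around a vertex are Takaoka's ideas~\cite{Takaoka18,Takaoka20}, but we use none of his results, and none of~\cite{Mertzios15}. The simplification has two sources.

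The main one is a rule for choosing the vertex $v$: \emph{take one with the most successors in the partial order}. With this rule we can orient all pairs from the start, the repair step becomes quicksort, and its correctness follows by inspecting four copies of \twotwo\ (Lemma~\ref{pivot-lem}). The second one is an explicit formula for the intervals (Theorem~\ref{intervals-thm}), which replaces the elimination of alternating anticycles and the greedy construction of~\cite{Takaoka18}.

For partial orders, the only outside result that we use is that $2$SAT is solvable in linear time. For graphs we also use two textbook facts on transitive orientations.

\medskip
\noindent\textbf{Organization of the paper.}
Section~\ref{prelim-sec} fixes the notation and states these classical results. Section~\ref{admissible-sec} defines admissible tournaments and shows that an admissible linear order yields the required intervals. Section~\ref{sorting-sec} turns any admissible tournament into an admissible linear order, and Section~\ref{sat-sec} finds an admissible tournament by $2$SAT. The recognition algorithm is assembled in Section~\ref{recognition-sec}.

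\section{Preliminaries\label{prelim-sec}}

\subsection{Notation}

Throughout, $P=(V,\prec)$ is a strict partial order with $n$ elements and $m$ comparable pairs. We write $S(x)=\{z\in V : x\prec z\}$ for the set of all \emph{successors} of $x$ in $P$. The \emph{comparability graph} of $P$ joins the comparable pairs, and its complement is the \emph{incomparability graph}. An order $Q$ on $V$ is an \emph{interval order} if there are real intervals $[l(x),r(x)]$, $x\in V$, such that $x<_{Q}y$ if and only if $r(x)<l(y)$.

We say that $(ab\,|\,cd)$ is a \twotwo\ of $P$, with \emph{chains} $\{a,b\}$ and $\{c,d\}$, if
\[
a\prec b,\qquad c\prec d,\qquad a\nprec d,\qquad c\nprec b .
\]
Any equality or comparability between an element of one chain and an element of the other would give $a\prec d$ or $c\prec b$. Hence we have the following.

\begin{observation}\label{twotwo-obs}
The four elements of a \twotwo\ are distinct, and its two chains are its only comparable pairs. Thus the copies of \twotwo\ in $P$ are the induced matchings of size two in the comparability graph of $P$.
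\end{observation}

A \emph{tournament} on $V$ has exactly one of the arcs $x\to y$ and $y\to x$ for any two distinct elements $x,y$. We write $X\to Y$ if $x\to y$ for all $x\in X$ and $y\in Y$. A linear order $L$ is regarded as the tournament in which $x\to y$ means $x<_{L}y$.

\subsection{Classical results}

A set $M\subseteq V$ is \emph{autonomous} in $P$ if every element outside $M$ is below all of $M$, above all of $M$, or incomparable to all of $M$. \emph{Reversing} $M$ means reversing all relations between elements of $M$. The result is a partial order with the same comparability graph. We use the following facts, of which the last two are needed only for graphs.

\begin{enumerate}
\item[(F1)] In linear time one can find a satisfying assignment of a $2$-CNF formula, or decide that there is none~\cite{APT79}.
\item[(F2)] In $O(n(n+m))$ time one can find a transitive orientation of a graph with $n$ vertices and $m$ edges, or decide that there is none~\cite[Chapter~5]{Golumbic04}.
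\item[(F3)] If two partial orders on the same finite set have the same comparability graph, then one arises from the other by a sequence of reversals of autonomous sets (Gallai~\cite{Gallai67}; see also~\cite{DPW85}).
\end{enumerate}

\section{Admissible tournaments of partial orders\label{admissible-sec}}

In this section we define the tournaments that our algorithm works with, and we show that the linear ones are exactly the possible orders of the apices.

\begin{definition}\label{admissible-def}
A tournament $T$ on $V$ \emph{separates} a \twotwo\ $(ab\,|\,cd)$ if $\{a,b\}\to\{c,d\}$ or $\{c,d\}\to\{a,b\}$. It is \emph{admissible} for $P$ if
\begin{enumerate}
\item[(A1)] $a\to b$ whenever $a\prec b$,
\item[(A2)] no directed triangle of $T$ contains two comparable elements, and
\item[(A3)] $T$ separates every \twotwo\ of $P$.
\end{enumerate}
\end{definition}

Given (A1), condition (A2) says that for all $a\prec b$ and all $x\in V$,
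\begin{equation}\label{mono-eq}
x\to a \ \text{ implies }\ x\to b,
\qquad\text{and}\qquad
b\to x \ \text{ implies }\ a\to x .
\end{equation}

A linear order is admissible if and only if it extends $P$ and separates every \twotwo; this is the \twotwo\ rule. The equivalence in the next theorem is due to Takaoka~\cite{Takaoka18}, who notes that its necessity part is implicit in~\cite{CK87}. Our proof of sufficiency sorts the successor sets lexicographically, a device familiar from doubly lexical orderings of matrices~\cite{Lubiw87}.

\begin{theorem}\label{intervals-thm}
Let $L$ be a linear order on $V$. There is an interval order $Q$ with $P=L\cap Q$ if and only if $L$ is admissible. In this case, intervals for $Q$ can be computed from $L$ in $O(n^{2})$ time.
\end{theorem}

\begin{proof}
($\Rightarrow$) Clearly $L$ extends $P$. Let $(ab\,|\,cd)$ be a \twotwo, where by symmetry $r(a)\leq r(c)$. Then $r(a)<l(d)$, i.e.~$a<_{Q}d$. Since $a\nprec d$, we must have $d<_{L}a$, and so $c<_{L}d<_{L}a<_{L}b$.

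($\Leftarrow$) Let $p(z)\in\{1,\ldots,n\}$ be the position of $z$ in $L$, and put
\[
\sigma(x)=\sum_{z\in S(x)}2^{p(z)} .
\]
Sort $V$ by non-increasing $\sigma$, breaking ties arbitrarily. Let $r(x)\in\{1,\ldots,n\}$ be the position of $x$ in this list, and put
\[
l(z)=\tfrac12+\max\bigl(\{0\}\cup\{r(x) : x\prec z\}\bigr).
\]
By definition, $y\prec z$ implies $r(y)<l(z)$. We claim that
\begin{equation}\label{interval-eq}
y\leq_{L}z \ \text{ and }\ y\nprec z \quad\text{imply}\quad r(y)>l(z).
\end{equation}
It suffices to show that $\sigma(x)>\sigma(y)$ for every $x\prec z$. We have $z\in S(x)\setminus S(y)$. For every $w\in S(y)\setminus S(x)$, the order $L$ separates the \twotwo\ $(xz\,|\,yw)$, and so $y\leq_{L}z$ gives $w<_{L}z$. Therefore $\sigma(x)-\sigma(y)\geq 2^{p(z)}-\sum_{i=1}^{p(z)-1}2^{i}>0$, which proves~\eqref{interval-eq}.

Taking $y=z$ in~\eqref{interval-eq} gives $l(z)<r(z)$, so the intervals $[l(z),r(z)]$ define an interval order $Q$. For $y<_{L}z$ we have shown that $y<_{Q}z$ if and only if $y\prec z$. As $L$ extends $P$, it follows that $P=L\cap Q$. Radix sort orders the $n$ bit strings $\sigma(x)$ in $O(n^{2})$ time, and the values $l(z)$ are found within the same bound.\qed
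\end{proof}

\section{Sorting an admissible tournament\label{sorting-sec}}

In this section we show that the directed triangles of an admissible tournament can always be removed. The next lemma is the core of the proof.

\begin{lemma}\label{pivot-lem}
Let $T$ be admissible, and let $v$ be an element such that $|S(v)|\geq|S(x)|$ for every $x$ that lies on a directed triangle with $v$. Let $A=\{x : x\to v\}$ and $B=\{x : v\to x\}$. Then the tournament $T'$ obtained by reversing all arcs from $B$ to $A$ is admissible.
\end{lemma}

\begin{proof}
Every reversed arc lies on a directed triangle of $T$ through $v$, so its ends are incomparable. Hence $T'$ satisfies (A1). Every directed triangle of $T'$ lies inside $A$ or inside $B$, where nothing has changed. Hence $T'$ satisfies (A2).

For (A3), let all arrows refer to $T$, and let $(ab\,|\,cd)$ be a \twotwo\ with $\{a,b\}\to\{c,d\}$. Assume that one of these four arcs is reversed. We show that all four are reversed.

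By the assumption, $B$ contains $a$ or $b$, and $A$ contains $c$ or $d$. Thus $c\to v\to b$ by~\eqref{mono-eq}. Since $b\to c$, the elements $c,v,b$ form a directed triangle. Therefore $v\nprec b$ and $|S(v)|\geq|S(c)|$. Now we apply (A3) to $T$ four times.
\begin{enumerate}
\item We have $v\nprec d$. Otherwise $(ab\,|\,vd)$ is a \twotwo\ with $a\to d$ and $v\to b$, which is not separated.
\item Thus $d\in S(c)\setminus S(v)$. As $|S(v)|\geq|S(c)|$, there is some $w\in S(v)\setminus S(c)$. Then $(cd\,|\,vw)$ is a \twotwo, and $c\to v$ gives $\{c,d\}\to\{v,w\}$.
\item We have $a\nprec w$. Otherwise $(aw\,|\,cd)$ is a \twotwo\ with $a\to d$ and $c\to w$, which is not separated.
\item Thus $(ab\,|\,vw)$ is a \twotwo, and $v\to b$ gives $\{v,w\}\to\{a,b\}$.
\end{enumerate}
By steps 2 and 4 we have $c,d\in A$ and $a,b\in B$, so all four arcs are reversed.\qed
\end{proof}

The choice of $v$ matters. Let $P$ consist of a \twotwo\ $(ab\,|\,cd)$ and an isolated element $v$. The tournament with $a\to b$, $c\to d$, $\{a,b\}\to\{c,d\}$, $A=\{a,c\}$ and $B=\{b,d\}$ is admissible, but only the arc $b\to c$ would be reversed.

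Repeated use of Lemma~\ref{pivot-lem} amounts to quicksort with $T$ answering the comparisons, cf.~Algorithm~\ref{sort-alg}. (With random pivots, this procedure is known from the feedback arc set problem in tournaments~\cite{ACN08}.) The sets $S(v)$ are always taken in the whole order $P$.

\begin{algorithm}[htb]
\caption{$\textsc{Sort}(X)$}\label{sort-alg}
\begin{algorithmic}[1]
\REQUIRE A set $X\subseteq V$; the order $P$ and the tournament $T$ are fixed
\ENSURE A list of the elements of $X$
\STATE \textbf{if} $X=\emptyset$ \textbf{then return} the empty list
\STATE Choose $v\in X$ with $|S(v)|$ maximum
\STATE $X^{-}\leftarrow\{x\in X : x\to v\}$; \ $X^{+}\leftarrow\{x\in X : v\to x\}$
\RETURN the concatenation of $\textsc{Sort}(X^{-})$, $v$, $\textsc{Sort}(X^{+})$
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{sort-thm}
If $T$ is an admissible tournament, then $\textsc{Sort}(V)$ returns an admissible linear order in $O(n^{2})$ time.
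\end{theorem}

\begin{proof}
The algorithm refines an ordered partition of $V$: it starts with the single block $V$, and each call replaces a block $X$ by the blocks $X^{-},\{v\},X^{+}$. Let $T^{\ast}$ be the tournament that agrees with $T$ inside each current block and directs all other arcs from the earlier block to the later one. At the start $T^{\ast}=T$, and at the end $T^{\ast}$ is the returned linear order.

Every directed triangle of $T^{\ast}$ lies inside a block. So when $X$ is split, its pivot $v$ satisfies the hypothesis of Lemma~\ref{pivot-lem} for $T^{\ast}$, and the arcs that the lemma reverses are exactly those from $X^{+}$ to $X^{-}$. This is also the effect of the split on $T^{\ast}$. Hence $T^{\ast}$ stays admissible.

The numbers $|S(x)|$ are computed once, in $O(n^{2})$ time. Each element is a pivot once, and each split takes $O(n)$ time.\qed
\end{proof}

\section{Finding admissible tournaments by Boolean satisfiability\label{sat-sec}}

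Take one Boolean variable for each pair $\{x,y\}$ of distinct elements, and call its two literals $t_{xy}$ and $t_{yx}$. Reading $t_{xy}$ as $x\to y$, the truth assignments are the tournaments on $V$. For every relation $a\prec b$, the $2$-CNF formula $\phi$ has the following clauses:
\begin{enumerate}
\item[(C1)] $(t_{ab})$;
\item[(C2)] $(t_{ac}\vee t_{cb})$, for every $c\notin\{a,b\}$;
\item[(C3)] $(t_{bc}\vee t_{ca})$, for every $c$ such that $(ab\,|\,cd)$ is a \twotwo\ for some $d$.
\end{enumerate}

\begin{lemma}\label{sat-lem}
A tournament satisfies $\phi$ if and only if it is admissible. The formula $\phi$ can be constructed in $O(n(n+m))$ time.
\end{lemma}

\begin{proof}
The clauses (C1) and (C2) express (A1) and (A2), and (A3) clearly implies the clauses (C3). Conversely, let a tournament satisfy $\phi$, and let $(ab\,|\,cd)$ be a \twotwo, where by symmetry $a\to c$. Then $b\to c$ by (C3), and $a\to d$ and $b\to d$ by~\eqref{mono-eq}. So (A3) holds.

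To construct $\phi$, go through all relations $c\prec d$ and all elements $a$, and mark the ordered pair $(a,c)$ if $a\nprec d$. A relation $a\prec b$ and an element $c$ give a clause (C3) exactly when $(a,c)$ is marked and $c\nprec b$. Both the marking and the listing of the clauses examine $nm$ triples.\qed
\end{proof}

\section{Recognizing linear-interval orders and PI graphs\label{recognition-sec}}

\subsection{Linear-interval orders}

The previous three sections combine into Algorithm~\ref{recognition-alg}.

\begin{algorithm}[htb]
\caption{Recognition of linear-interval orders}\label{recognition-alg}
\begin{algorithmic}[1]
\REQUIRE A partial order $P=(V,\prec)$
\ENSURE A linear order $L$ and an interval order $Q$ with $P=L\cap Q$, if they exist
\STATE Construct the formula $\phi$
\STATE \textbf{if} $\phi$ is unsatisfiable \textbf{then return} ``no''
\STATE Let $T$ be the tournament given by a satisfying assignment of $\phi$
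\STATE $L\leftarrow\textsc{Sort}(V)$
\STATE Compute the intervals of $Q$ from $L$ as in Theorem~\ref{intervals-thm}
\RETURN $L$ and $Q$
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{order-thm}
Given a partial order $P$ with $n$ elements and $m$ comparable pairs, Algorithm~\ref{recognition-alg} decides in $O(n(n+m))$ time whether $P$ is a linear-interval order. If so, it returns a linear order $L$ and an interval order $Q$ with $P=L\cap Q$.
\end{theorem}

\begin{proof}
If $P$ is a linear-interval order, then it has an admissible linear order by Theorem~\ref{intervals-thm}, and so $\phi$ is satisfiable by Lemma~\ref{sat-lem}. Conversely, if $\phi$ is satisfiable, then $T$ is admissible by Lemma~\ref{sat-lem}, $L$ is admissible by Theorem~\ref{sort-thm}, and $P=L\cap Q$ by Theorem~\ref{intervals-thm}. The running time follows from the same three statements and (F1).\qed
\end{proof}

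\subsection{PI graphs}

The passage to graphs is the same as in the earlier proofs. It rests on two known lemmas, the second of which is due to Cerioli, Oliveira, and Szwarcfiter~\cite{COS08}. We include proofs for completeness.

\begin{lemma}\label{triangle-lem}
A graph is a PI graph if and only if it is the incomparability graph of a linear-interval order $L\cap Q$. In this case, placing the apices in the order $L$ and taking the intervals of $Q$ as bases gives a PI representation.
\end{lemma}

\begin{proof}
Two triangles are disjoint exactly when the apex and the base of one lie strictly to the left of the apex and the base of the other. This proves sufficiency and the second statement. Conversely, given a PI representation, let $Q$ be the interval order of the bases. Let $L$ list the vertices by their apices from left to right, where vertices with a common apex are listed by non-increasing left endpoint of the base. Such vertices are then incomparable in $L\cap Q$. Hence two vertices are comparable in $L\cap Q$ exactly when their triangles are disjoint.\qed
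\end{proof}

\begin{lemma}\label{invariance-lem}
Let $P$ and $P'$ have the same comparability graph. If $P$ is a linear-interval order, then so is $P'$.
\end{lemma}

\begin{proof}
By (F3) we may assume that $P'$ arises from $P$ by reversing an autonomous set $M$, and that $M$ contains two elements $u\prec v$ (otherwise $P'=P$). By Theorem~\ref{intervals-thm}, $P$ has an admissible linear order $L$, and it suffices to find one for $P'$. Obtain $L'$ from $L$ by deleting $M\setminus\{u\}$ and replacing $u$ with all of $M$, listed in the reverse of its order in $L$. Since $M$ is autonomous, $L'$ extends $P'$.

Let $X$ and $Y$ be the chains of a \twotwo\ of $P'$, and thus also of $P$ (Observation~\ref{twotwo-obs}). If one chain has exactly one element in $M$, then its other element is comparable to all of $M$, and so the other chain avoids $M$. Up to symmetry, this leaves three cases.
\begin{itemize}
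\item At most one element of $X\cup Y$ is in $M$. Replacing it, if it exists, with $u$ gives a \twotwo\ of $P$, which $L$ orders as $L'$ orders $X\cup Y$.
\item $X\cup Y\subseteq M$. Then $L'$ is the reverse of $L$ on $X\cup Y$.
\item $X\subseteq M$ and $Y\cap M=\emptyset$. Then $\{u,v\}$ and $Y$ form a \twotwo\ of $P$. So $u$ precedes all of $Y$ or follows all of $Y$ in $L$, and $M$ does the same in $L'$.
\end{itemize}
In each case $L'$ separates the \twotwo.\qed
\end{proof}

\begin{theorem}\label{graph-thm}
Given a graph $G$ with $n$ vertices whose complement $\overline{G}$ has $m$ edges, one can in $O(n(n+m))$ time either construct a PI representation of $G$ or decide that $G$ is not a PI graph.
\end{theorem}

\begin{proof}
Compute $\overline{G}$ and apply (F2). If $\overline{G}$ has no transitive orientation, then $G$ is not a PI graph by Lemma~\ref{triangle-lem}. Otherwise we obtain a partial order $P$ with $m$ comparable pairs whose incomparability graph is $G$. By Lemmas~\ref{triangle-lem} and~\ref{invariance-lem}, $G$ is a PI graph if and only if $P$ is a linear-interval order. Theorem~\ref{order-thm} decides this and, if the answer is yes, supplies the order of the apices and the bases.\qed
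\end{proof}

\section{Concluding remarks}

We have shown that the recognition of simple-triangle graphs and of linear-interval orders takes one $2$SAT instance and two sorts. The place of the case analyses in the earlier proofs is taken by Lemma~\ref{pivot-lem}. Both sorts run in $O(n^{2})$ time, so for partial orders only the $O(nm)$ clauses of $\phi$ can exceed this bound. It is natural to ask whether an admissible tournament can be found in $O(n^{2})$ time without listing them.

\end{document}
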